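\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}[proposition]{Question}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

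\title{Continuous attractors of finite neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A recurrent neural network can store a continuous quantity on an attracting
manifold of equilibria. The standard examples have infinitely many neurons or a
piecewise linear activation function. We decide whether such manifolds exist in
finite networks with the usual smooth activations. For the logistic function,
$\tanh$, $\arctan$, the error function, and mixtures of these, they never do:
whatever the weights, a network of $n$ neurons has at most $2^{O(n^2)}$
equilibria. This follows from a theorem of Ax-Schanuel type. For softplus, SiLU,
and GELU, on the other hand, six neurons suffice for an exact ring attractor.
Moreover, every closed manifold is an exact attractor of a finite softplus network.
\end{abstract}

\tableofcontents

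\section{Introduction}

A theorem of Ax \cite{Ax} restricts the algebraic relations that can hold between
analytic functions and their exponentials. It therefore restricts the ways in
which a square system of exponential equations can have a curve of solutions. In
this article, we apply it, together with an extension to the error function, to
the equilibria of the standard model of a recurrent neural network,
\begin{align}\label{network}
\dot x_i=-x_i+\sum_{j=1}^n W_{ij}\,\sigma_j(x_j)+b_i\qquad(i=1,\ldots,n).
\end{align}
The {\bf weights} $W_{ij}$ and the {\bf biases} $b_i$ are real numbers, and the
functions $\sigma_j:\RR\to\RR$ are the {\bf activations}.

A stable equilibrium of (\ref{network}) is a model for a discrete memory
\cite{Hopfield}. To remember a continuous quantity, such as the position of the
eyes or the direction of the head, a network needs a continuum of equilibria. We
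refer to \cite{KF} for a survey.

\begin{definition}\label{defattr}
Let $F$ be a smooth vector field on $\RR^n$. A {\bf continuous attractor} of $F$
is a closed submanifold $M$ of dimension $d\geq1$ on which $F$ vanishes, such
that, at each point of $M$, the Jacobian $DF$ has $n-d$ eigenvalues with negative
real part. If $M$ is a circle, we call it a {\bf ring attractor}.
\end{definition}

The remaining $d$ eigenvalues are zero, since $DF$ annihilates the tangent space
of $M$. By the theory of normal hyperbolicity \cite{HPS}, every trajectory that
starts near $M$ converges to a point of $M$.

\begin{question}\label{q1}
Can a network with finitely many neurons and one of the standard smooth
activations have a continuous attractor?
\end{question}

The classical ring attractors \cite{BBS,Zhang} come from a rotational symmetry,
and they are exact in the limit of infinitely many neurons. Lines of equilibria
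occur in linear networks \cite{Seung}. Noorman, Hulse, Jayaraman, Romani, and
Hermundstad \cite{NHJRH} showed that a few threshold-linear neurons can have an
attracting closed curve of equilibria, and their construction depends on the
activation being piecewise linear. With smooth activations, one generally works
with approximate attractors, along which the state slowly drifts (see
\cite{SMSP}).

For sigmoidal activations, there is a more basic question.

\begin{question}\label{q2}
Does a sigmoidal network have only finitely many equilibria, for {\bf every}
choice of weights and biases?
\end{question}

By Sard's theorem, this holds for almost all biases, and Khovanskii's theory
\cite{Kho} bounds the number of connected components of the set of equilibria.
Neither result excludes a continuum for specially tuned parameters, which is the
case of interest in Question \ref{q1}. The same issue appears in the theory of
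convergence. The Lyapunov arguments of \cite{CG} and \cite{Hirsch} give
convergence to a single point when the equilibria are isolated, and Forti and
Tesi \cite{FT} used the {\L}ojasiewicz inequality to avoid this hypothesis. To our
knowledge, neither question has been settled before.

Our first main result (Theorem \ref{main1}) answers Question \ref{q2}
affirmatively for the logistic function, $\tanh$, $\arctan$, the error function,
and the Gudermannian and Gompertz functions. Different neurons may have different
activations. In particular, the answer to Question \ref{q1} is negative for all of
these. When only the logistic function and $\tanh$ occur, this is a short
deduction from Ax's theorem. The general case needs an independence statement for
error functions (Proposition \ref{erfprop}). For Hill functions, we obtain
finiteness for all but finitely many exponents (Theorem \ref{hill}).

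Our second main result (Theorem \ref{main2}) answers Question \ref{q1}
affirmatively for the smooth rectifiers softplus, SiLU, and GELU. Each of them
admits a ring attractor with six neurons. For softplus, we show that every closed
manifold occurs (Theorem \ref{main3}).

These attractors require exactly tuned weights, and we make no claim about their
robustness. We do not treat algebraic sigmoids such as $x/\sqrt{1+x^2}$, to which
transcendence methods do not apply.

\paragraph{Conventions}
\begin{itemize}
\item A {\bf closed} manifold is smooth, compact, connected, and without boundary.
\item Eigenvalues are counted with algebraic multiplicity.
\item A function of one variable is applied to a vector coordinate by coordinate.
\item Transcendence degrees are taken over $\CC$.
\end{itemize}

\paragraph{Index of notations}
\begin{itemize}
\item $\cS$ is the class of activations in Definition \ref{defS}.
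\item $\cO$ is the ring of holomorphic germs at $0\in\CC$ and $\cM$ is its field of
fractions.
\item $\Omega$ is the $\cM$-vector space of K\"ahler differentials of $\cM$ over $\CC$.
\item $\eta(f):=d(e^f)/e^f-df$, for $f\in\cO$.
\item $N_\Lambda$ is the $\cM$-span of the $\eta(f)$ with $f\in\Lambda$.
\item $I(x):=\int_0^x e^{-s^2}\,ds=\frac{\sqrt\pi}{2}\erf(x)$.
\end{itemize}

\section{Networks and gated systems}

An {\bf equilibrium} of (\ref{network}) is a point at which the right-hand side
vanishes. The equilibria are unchanged if the neurons are given different time
constants.

\begin{definition}\label{defS}
We denote by $\cS$ the class of functions $a\,\sigma(bx+c)+a'$, where
$a,a',b,c\in\RR$, $b\neq0$, and $\sigma(x)$ is one of
\begin{align*}
e^x,\quad \frac1{1+e^{-x}},\quad \tanh x,\quad \arctan x,\quad \erf x,\quad
2\arctan(e^x)-\frac\pi2,\quad \exp(-e^{-x}).
\end{align*}
\end{definition}

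We will work with a more flexible type of system.

\begin{definition}
A {\bf gate} is one of the functions $\exp$, $\arctan$, and $\erf$. A {\bf gated
system} of size $N$ and degree $\delta$ consists of gates $g_1,\ldots,g_N$ and
polynomials $P_j,Q_j\in\RR[Y_1,\ldots,Y_N]$ of degree at most $\delta$, for
$j=1,\ldots,N$. A {\bf solution} is a point $u\in\RR^N$ such that
\begin{align*}
Q_j(y)\neq0\quad\text{and}\quad u_j=\frac{P_j(y)}{Q_j(y)}\qquad(j=1,\ldots,N),
\end{align*}
where $y_j:=g_j(u_j)$. We call the $u_j$ the {\bf inputs} and the $y_j$ the
{\bf outputs}.
\end{definition}

\begin{lemma}\label{reduction}
Suppose that the activations in (\ref{network}) belong to $\cS$. Then the set of
equilibria injects into the set of solutions of a gated system of size at most
$2n$ and degree $n$.
\end{lemma}

\begin{proof}
Each $\sigma_j(x_j)$ is computed by one or two gates. The input of the first is a
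non-constant affine function of $x_j$. A second is needed only for the last two
functions in Definition \ref{defS}, and its input is the output of the first, up
to sign. In every case, $\sigma_j(x_j)$ is a quotient of two affine functions of
the last output, and the denominator does not vanish on the range of that gate.

At an equilibrium, $x_i=\sum_jW_{ij}\sigma_j(x_j)+b_i$. Hence, every input is a
rational function of the outputs, of degree at most $n$. The inputs determine $x$.
\end{proof}

\section{The Ax-Schanuel theorem}\label{axsection}

We will need the differential forms that appear in Ax's proof, as well as the
theorem itself. Nothing in this section is new.

Let $t$ be the coordinate on $\CC$ and let $\partial:=d/dt$, a derivation of $\cM$
whose field of constants is $\CC$. Let $d:\cM\to\Omega$ be the universal
$\CC$-linear derivation. For a finitely generated extension $K$ of $\CC$ inside
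$\cM$, we let $\Omega(K)$ denote the $\cM$-span of $dK$. Recall that
\begin{align*}
\dim_{\cM}\Omega(K)=\trdeg K.
\end{align*}

Let $\iota:\Omega\to\cM$ be the linear map with $\iota(df)=\partial f$. Both $d$
and $\iota$ extend to antiderivations of the exterior algebra of $\Omega$. The
{\bf Lie derivative} $L:=\iota d+d\iota$ satisfies
\begin{align*}
L(a\omega)=(\partial a)\omega+aL\omega\qquad(a\in\cM,\ \omega\in\Omega).
\end{align*}

The map $f\mapsto\eta(f)$ is additive and vanishes on constants, so it induces a
$\QQ$-linear map $\cO/\CC\to\Omega$. We have $d\eta(f)=0$ and $\iota\eta(f)=0$, and
so $L\eta(f)=0$. In particular, $N_\Lambda$ is stable under $L$ for every
$\QQ$-subspace $\Lambda$ of $\cO/\CC$.

\begin{lemma}[cf. \cite{Ax}]\label{constants}
Let $N$ be an $\cM$-subspace of $\Omega$ that is stable under $L$, and let
$\omega_1,\ldots,\omega_r\in\Omega$ satisfy $L\omega_i=0$. Then the space
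\begin{align*}
\Big\{a\in\cM^r:\sum_ia_i\omega_i\in N\Big\}
\end{align*}
has a basis contained in $\CC^r$.
\end{lemma}

\begin{proof}
The space is stable under $\partial$. Let $a$ belong to its reduced echelon basis.
Then $\partial a$ lies in the space and vanishes in every pivot position. Hence,
$\partial a=0$.
\end{proof}

We quote the following fact.

\begin{lemma}[cf. \cite{Ax}, \cite{Ros}]\label{rosenlicht}
Let $c_1,\ldots,c_r\in\CC$ be linearly independent over $\QQ$, let
$w_1,\ldots,w_r\in\cM^\times$, and let $w\in\cM$. If $\sum_ic_i\,dw_i/w_i=dw$ in
$\Omega$, then every $w_i$ belongs to $\CC$.
\end{lemma}

\begin{lemma}\label{etaindep}
Let $f_1,\ldots,f_k\in\cO$ be linearly independent over $\QQ$ modulo $\CC$. Then
$\eta(f_1),\ldots,\eta(f_k)$ are linearly independent over $\cM$.
\end{lemma}

\begin{proof}
Otherwise, Lemma \ref{constants} gives a non-trivial relation
$\sum_ja_j\eta(f_j)=0$ with $a_j\in\CC$. Write $a_j=\sum_im_{ij}c_i$, where the
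$c_i$ are linearly independent over $\QQ$ and the $m_{ij}$ are integers. With
$w_i:=\exp(\sum_jm_{ij}f_j)$, the relation becomes
\begin{align*}
\sum_ic_i\frac{dw_i}{w_i}=d\Big(\sum_ja_jf_j\Big).
\end{align*}
By Lemma \ref{rosenlicht}, each $\sum_jm_{ij}f_j$ is constant. Therefore, all of
the $m_{ij}$ vanish, which is a contradiction.
\end{proof}

\begin{theorem}[Ax-Schanuel, \cite{Ax}]\label{ax}
Let $f_1,\ldots,f_k\in\cO$ be not all constant and let $\Lambda$ be their
$\QQ$-span in $\cO/\CC$. Then
\begin{align*}
\trdeg\CC(f_1,\ldots,f_k,e^{f_1},\ldots,e^{f_k})>\dim_\QQ\Lambda.
\end{align*}
\end{theorem}

\begin{proof}
Let $K$ be the field in question. The subspace $N_\Lambda$ of $\Omega(K)$ has
dimension $\dim_\QQ\Lambda$. It is proper, because $\iota$ vanishes on $N_\Lambda$
but not on $\Omega(K)$.
\end{proof}

\section{The error function}

For $v\in\cO$, we define
\begin{align*}
\theta(v):=d(I(v))-e^{-v^2}dv\in\Omega.
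\end{align*}
Like $\eta(f)$, this form is annihilated by $\iota$. However, it need not be
closed, so the argument of Section \ref{axsection} does not apply directly. The
proof below ends with Liouville's argument that $I$ is not elementary. For error
functions in the theory of integration in finite terms, see \cite{SSC}.

\begin{proposition}\label{erfprop}
Let $v_1,\ldots,v_m\in\cO$ be non-constant, with $v_i\neq\pm v_j$ for $i\neq j$.
Let $\Lambda$ be a finite-dimensional $\QQ$-subspace of $\cO/\CC$ containing the
classes of the $v_i^2$. Then $\theta(v_1),\ldots,\theta(v_m)$ are linearly
independent over $\cM$ modulo $N_\Lambda$.
\end{proposition}

\begin{proof}
Put $E_i:=e^{-v_i^2}$, $I_i:=I(v_i)$, $\theta_i:=\theta(v_i)$, and
\begin{align*}
\eta_i:=\eta(-v_i^2)=\frac{dE_i}{E_i}+2v_i\,dv_i.
\end{align*}
Then $d\theta_i=-E_i\,\eta_i\wedge dv_i$, and so
$L\theta_i=E_i(\partial v_i)\eta_i=(\partial I_i)\eta_i$. Hence, the forms
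$\omega_i:=\theta_i-I_i\eta_i$ satisfy
\begin{align}\label{omega}
L\omega_i=0\quad\text{and}\quad d\omega_i=\eta_i\wedge\omega_i.
\end{align}
Since $\omega_i\equiv\theta_i$ modulo $N_\Lambda$, it suffices, by Lemma
\ref{constants}, to show that
\begin{align*}
R:=\Big\{c\in\CC^m:\sum_ic_i\omega_i\in N_\Lambda\Big\}
\end{align*}
is zero.

Choose a basis $f_1,\ldots,f_k$ of $\Lambda$ and put $\nu_j:=\eta(f_j)$. By Lemma
\ref{etaindep}, the $\nu_j$ form a basis of $N_\Lambda$. Write
$-v_i^2\equiv\sum_jq_{ij}f_j$ modulo $\CC$, with $q_{ij}\in\QQ$, so that
$\eta_i=\sum_jq_{ij}\nu_j$.

Let $c\in R$ and write
\begin{align*}
\omega:=\sum_ic_i\omega_i=\sum_ja_j\nu_j.
\end{align*}
Applying $L$, we see that the $a_j$ are constant. Therefore, $d\omega=0$, and
(\ref{omega}) gives
\begin{align*}
\sum_j\nu_j\wedge\Big(\sum_ic_iq_{ij}\omega_i\Big)=0.
\end{align*}
Fix $j$ and take the wedge product with all of the $\nu_l$ for $l\neq j$. We find
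that $\sum_ic_iq_{ij}\omega_i$ lies in $N_\Lambda$. In other words, $R$ is stable
under each of the diagonal matrices $\diag(q_{1j},\ldots,q_{mj})$.

Suppose that $R\neq0$. Then it contains a common eigenvector $c$ of these
matrices. Let $J$ be the support of $c$. The rows $(q_{i1},\ldots,q_{ik})$ agree
for $i\in J$, so
\begin{align*}
v_i^2=s+\kappa_i\qquad(i\in J)
\end{align*}
for a non-constant $s\in\cO$ and constants $\kappa_i$. The $\kappa_i$ are distinct
because $v_i\neq\pm v_j$. Put $E:=e^{-s}$ and $\eta:=\eta(-s)=dE/E+ds$. This form
is non-zero and equals $\eta_i$ for all $i\in J$. By (\ref{omega}),
$\eta\wedge\omega=d\omega=0$. Hence, $\omega=a\eta$, and $a$ is constant since
$L\omega=0$. If we put
\begin{align*}
S:=a+\sum_{i\in J}c_iI_i,\qquad \rho:=\sum_{i\in J}c_ie^{-\kappa_i}v_i,
\qquad r:=S/E,
\end{align*}
then the equation $\omega=a\eta$ reads $dS=E\,d\rho+S\eta$, that is,
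\begin{align*}
dr=d\rho+r\,ds.
\end{align*}
The right-hand side is a multiple of $ds$. Therefore, $r$ is algebraic over
$\CC(s)$ and
\begin{align*}
r'-r=\rho',
\end{align*}
where the prime denotes the extension of $d/ds$ to an algebraic closure of
$\CC(s)$.

Fix $i_0\in J$ and put $v:=v_{i_0}$. The $s+\kappa_i$ are multiplicatively
independent modulo squares in $\CC(s)$. Hence, there is an automorphism $\tau$ of
the algebraic closure over $\CC(s)$ that changes the sign of $v$ and fixes $v_i$
for the other $i\in J$. Then $r_0:=r-\tau(r)$ satisfies $r_0'-r_0=\gamma v'$, where
$\gamma$ is a non-zero constant. After replacing $r_0$ by its normalized trace, we
may assume that $r_0\in\CC(v)$. Since $ds=2v\,dv$, we obtain
\begin{align*}
\frac{dr_0}{dv}-2vr_0=\gamma.
\end{align*}
A finite pole of $r_0$ would give a pole of the left-hand side, so $r_0$ is a
polynomial. The left-hand side is then either zero or of positive degree. This is
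a contradiction.
\end{proof}

\section{A finiteness result for gated systems}

The next theorem combines the three gates. It is essential that the germs are
real: this keeps the arctangents apart from the exponentials.

\begin{theorem}\label{gateax}
Let $u_1,\ldots,u_N$ be germs of real analytic functions $(\RR,0)\to\RR$, let
$g_1,\ldots,g_N$ be gates, and put $y_j:=g_j(u_j)$. If every $u_j$ is algebraic
over $\CC(y_1,\ldots,y_N)$, then every $u_j$ is constant.
\end{theorem}

\begin{proof}
We regard the germs as elements of $\cO$. Let $\Lambda_1$ be the $\QQ$-subspace of
$\cO/\CC$ spanned by the $u_j$ with $g_j=\exp$ and the $u_j^2$ with $g_j=\erf$. Let
$\Lambda_2$ be the $\QQ$-subspace spanned by the $2\mathrm{i}y_j$ with
$g_j=\arctan$. On the real axis, the derivative of an element of $\Lambda_1$ is
real and that of an element of $\Lambda_2$ is purely imaginary. Therefore, the sum
$\Lambda:=\Lambda_1+\Lambda_2$ is direct. Let $v_1,\ldots,v_m$ be representatives,
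up to sign, of the non-constant $u_j$ with $g_j=\erf$.

Let $K$ be the field generated over $\CC$ by all of the $u_j$ and $y_j$, and by the
$e^{-u_j^2}$ with $g_j=\erf$. By hypothesis, omitting the $u_j$ from this list does
not change the transcendence degree. Among the remaining generators, the
exponentials contribute at most $\dim\Lambda_1$, the arctangents at most
$\dim\Lambda_2$, and the error functions at most $m$. Hence,
\begin{align}\label{count}
\dim_\cM\Omega(K)\leq\dim_\QQ\Lambda+m.
\end{align}

If $g_j=\arctan$, then $e^{2\mathrm{i}y_j}=(1+\mathrm{i}u_j)/(1-\mathrm{i}u_j)$
belongs to $K$. It follows that $\Omega(K)$ contains $N_\Lambda$. It also contains
the $\theta(v_i)$. By Lemma \ref{etaindep} and Proposition \ref{erfprop}, these
together span a space of dimension $\dim_\QQ\Lambda+m$. By (\ref{count}), this
space is the whole of $\Omega(K)$. Therefore, $\iota$ vanishes on $\Omega(K)$, and
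so $\partial u_j=\iota(du_j)=0$.
\end{proof}

To pass from arcs to points, we use two standard results. The first is the curve
selection lemma.

\begin{lemma}[cf. \cite{Loj}]\label{curve}
Let $Z$ be a real analytic subset of an open subset of $\RR^k$. If $Z$ has a
non-isolated point, then $Z$ contains a non-constant real analytic arc.
\end{lemma}

A {\bf Pfaffian chain} on $\RR^k$ of order $r$ and degree $\alpha\geq1$ is a
sequence of analytic functions $f_1,\ldots,f_r$ such that each partial derivative
of $f_j$ is a polynomial of degree at most $\alpha$ in the coordinates and
$f_1,\ldots,f_j$. The second result is Khovanskii's bound, which we state in a
weakened form.

\begin{theorem}[cf. \cite{Kho}, \cite{GV}]\label{khovanskii}
Let $Z\subseteq\RR^k$ be the common zero set of finitely many polynomials of degree
at most $\beta$ in the coordinates and the members of a Pfaffian chain of order $r$
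and degree $\alpha$. Then $Z$ has at most $2^{r^2+1}(2k(\alpha+\beta))^{k+r}$
connected components.
\end{theorem}

\begin{theorem}\label{gatedfinite}
A gated system of size $N$ and degree $\delta$ has at most
\begin{align*}
2^{4N^2+1}\big(4N(\delta+4)\big)^{4N}
\end{align*}
solutions.
\end{theorem}

\begin{proof}
The solutions form an analytic subset of the open set on which no $Q_j(y)$
vanishes. Along an analytic arc of solutions, each $u_j$ belongs to
$\CC(y_1,\ldots,y_N)$, so the arc is constant by Theorem \ref{gateax}. By Lemma
\ref{curve}, every solution is isolated.

The set of solutions is homeomorphic to the subset of $\RR^{2N}$ defined by
\begin{align*}
u_jQ_j(y)=P_j(y),\qquad z_jQ_j(y)=1\qquad(j=1,\ldots,N).
\end{align*}
The $y_j$ belong to a Pfaffian chain of order at most $2N$ and degree $3$, in which
$\arctan u_j$ is preceded by $(1+u_j^2)^{-1}$ and $\erf u_j$ by $e^{-u_j^2}$. Each
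solution is a connected component, so Theorem \ref{khovanskii} gives the bound.
\end{proof}

\section{Main results (part 1): Sigmoidal networks}

\begin{theorem}\label{main1}
There exists an absolute constant $C$ such that the following holds.

Let $\sigma_1,\ldots,\sigma_n\in\cS$. Then, for all weights and biases, the network
(\ref{network}) has at most $2^{Cn^2}$ equilibria. In particular, it has no
continuous attractor. Furthermore, for every $p\geq1$, the map
$x\mapsto W\sigma(x)+b$ has at most $2^{Cn^2p^2}$ points of period $p$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{reduction} and Theorem \ref{gatedfinite}.
The orbit of a point of period $p$ is an equilibrium of a network with $np$ neurons
arranged in a cycle of $p$ layers, which gives the last claim.
\end{proof}

\begin{remark}
Theorem \ref{gatedfinite} also applies to architectures with multiplicative gates.
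For a constant input, a fixed point $(c,h)$ of a long short-term memory network
satisfies the coordinatewise equations
\begin{align*}
c=fc+ig,\qquad h=o\tanh c,
\end{align*}
where $f$, $i$, and $o$ are logistic functions, and $g$ is a hyperbolic tangent, of
affine functions of $h$. Since $c=ig/(1-f)$, this is a gated system. Hence, there
are finitely many fixed points, for all values of the parameters.
\end{remark}

Because Theorem \ref{main1} has no exceptional parameters, it also limits the
quality of an approximate attractor.

\begin{corollary}
Fix bounded activations $\sigma_1,\ldots,\sigma_n\in\cS$ and real numbers
$B,\ell>0$. There exists $c>0$ such that the following holds.

If the weights and biases in (\ref{network}) have absolute value at most $B$, then
every connected subset of $\RR^n$ of diameter at least $\ell$ contains a point at
which $|\dot x|\geq c$.
\end{corollary}

\begin{proof}
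Otherwise, there is a sequence of such networks and of connected sets $Z_k$ of
diameter at least $\ell$, with $\sup_{Z_k}|\dot x|\to0$. Since the activations are
bounded, the $Z_k$ lie in a fixed ball. After passing to a subsequence, the
parameters converge and the closures of the $Z_k$ converge in the Hausdorff metric.
The limit is a connected set of diameter at least $\ell$ consisting of equilibria
of the limiting network. This contradicts Theorem \ref{main1}.
\end{proof}

In models of gene regulation, and in some firing rate models, the activations are
{\bf Hill functions}
\begin{align*}
\sigma_j(x)=\frac{x^h}{k_j+x^h}\qquad(x>0),
\end{align*}
with constants $k_j>0$ and a common {\bf exponent} $h>0$. Here there are genuine
exceptions. If $h=k_1=k_2=1$, then the equations $x_1=3-4\sigma_2(x_2)$ and
$x_2=3-4\sigma_1(x_1)$ both reduce to $(1+x_1)(1+x_2)=4$. The linear algebra in the
next proof is in the spirit of Bays, Kirby, and Wilkie \cite{BKW}.

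\begin{theorem}\label{hill}
For each $n$, there exists a finite set $\Sigma_n$ of algebraic numbers of degree
at most $n$ such that the following holds.

If $h\notin\Sigma_n$, then every network of $n$ neurons whose activations are Hill
functions of exponent $h$ has finitely many equilibria in $(0,\infty)^n$.
\end{theorem}

\begin{proof}
We work in the structure $\RR_{\exp}$, which is o-minimal \cite{Wilkie}. In
particular, a definable set is finite if it is discrete or countable. Let
$\Sigma_n$ be the set of $h>0$ for which some choice of $W$, $b$, and $k$ gives a
non-isolated equilibrium in $(0,\infty)^n$. This set is definable. Hence, it
suffices to show that each $h\in\Sigma_n$ is algebraic of degree at most $n$.

By Lemma \ref{curve}, there is a non-constant analytic arc $x(t)$ of equilibria.
Put $u_j:=\log x_j$. Let $\Lambda$ and $\Lambda_\CC$ denote the spans of the $u_j$
in $\cO/\CC$ over $\QQ$ and over $\CC$, respectively. Each $e^{u_i}$ is a rational
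function of the $e^{hu_j}$. Therefore, by Theorem \ref{ax},
\begin{align*}
\dim_\QQ(\Lambda+h\Lambda)<\trdeg\CC(u,e^u,e^{hu})
\leq\dim_\CC\Lambda_\CC+\dim_\QQ\Lambda.
\end{align*}
Let $\Lambda'$ be a complement of $\Lambda\cap h\Lambda$ in $\Lambda$. The
inequality says that $\dim_\QQ\Lambda'<\dim_\CC\Lambda_\CC$. Hence, some non-zero
$\CC$-linear form $\lambda$ on $\Lambda_\CC$ vanishes on $\Lambda'$, and
\begin{align*}
\lambda(\Lambda)=\lambda(\Lambda\cap h\Lambda)\subseteq h\lambda(\Lambda).
\end{align*}
Comparing dimensions, we see that multiplication by $h$ preserves
$\lambda(\Lambda)$. This is a non-zero $\QQ$-subspace of $\CC$ of dimension at most
$n$, and the claim follows.
\end{proof}

\section{Main results (part 2): Exact attractors}

We now consider activations for which the conclusion of Theorem \ref{main1} fails.
In this section, all neurons have the same activation $\sigma$.

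\begin{definition}
A {\bf smooth rectifier} is a smooth function $\sigma:\RR\to\RR$ such that
$\sigma(x)-\sigma(-x)=x$ for all $x$, and $\sigma'(x)>1/2$ for all $x>0$.
\end{definition}

The functions softplus, SiLU, and GELU, given respectively by
\begin{align*}
\log(1+e^x),\qquad\frac{x}{1+e^{-x}},\qquad\frac x2\Big(1+\erf\frac x{\sqrt2}\Big),
\end{align*}
are smooth rectifiers. For $u\in\RR^m$, we put
$s(u):=(\sigma(u),\sigma(-u))\in\RR^{2m}$. Note that $u$ is a linear function of
$s(u)$.

\begin{definition}\label{computable}
A vector field $F$ on $\RR^m$ is {\bf computable with $\ell$ hidden neurons} if
there exist matrices $A$, $B$, $C$, $C'$ and vectors $\beta$, $\gamma$, with $B$
strictly lower triangular of size $\ell$, such that
\begin{align*}
F(u)=Cs(u)+C'\sigma(h(u))+\gamma,
\end{align*}
where $h(u)\in\RR^\ell$ is the unique solution of $h=As(u)+B\sigma(h)+\beta$.
\end{definition}

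The following lemma closes such a computation into a feedback loop. The proof is
the usual separation of fast and slow variables.

\begin{lemma}\label{realize}
Let $\sigma$ be a smooth rectifier and let $F$ be a vector field on $\RR^m$ that is
computable with $\ell$ hidden neurons. Let $M$ be a continuous attractor of $F$.
Then there is a network (\ref{network}) with $2m+\ell$ neurons that has a
continuous attractor diffeomorphic to $M$.
\end{lemma}

\begin{proof}
For $(u,v,h)\in\RR^m\times\RR^m\times\RR^\ell$, put $s:=(\sigma(u),\sigma(v))$ and
$\Phi:=Cs+C'\sigma(h)+\gamma$. For $\varepsilon>0$, consider
\begin{align}\label{loop}
\begin{aligned}
\dot u&=-u+\sigma(u)-\sigma(v)+\varepsilon\Phi,\\
\dot v&=-v-\sigma(u)+\sigma(v)-\varepsilon\Phi,\\
\dot h&=-h+As+B\sigma(h)+\beta.
\end{aligned}
\end{align}
This is a network of the form (\ref{network}), and the manifold
\begin{align*}
\widetilde M:=\{(u,-u,h(u)):u\in M\}
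\end{align*}
consists of equilibria. Let $d:=\dim M$. We must find $2m+\ell-d$ eigenvalues with
negative real part at each point of $\widetilde M$.

The sum $w:=u+v$ satisfies $\dot w=-w$. This gives $m$ eigenvalues equal to $-1$,
and the others come from the invariant subspace $w=0$. There, in the coordinates
$u$ and $k:=h-h(u)$, the system is
\begin{align*}
\dot u=\varepsilon F(u)+\varepsilon C'\Delta,\qquad
\dot k=-k+B\Delta-H\dot u,
\end{align*}
where $\Delta:=\sigma(h(u)+k)-\sigma(h(u))$ and $H$ is the Jacobian of
$u\mapsto h(u)$. At a point of $\widetilde M$, the Jacobian of this system is
\begin{align*}
J_\varepsilon=\begin{pmatrix}\varepsilon\,DF&\varepsilon X\\
-\varepsilon H\,DF&Y-\varepsilon HX\end{pmatrix},
\end{align*}
where $X:=C'\diag\sigma'(h(u))$ and $Y:=-\mathrm{Id}+B\diag\sigma'(h(u))$.

All eigenvalues of $Y$ are equal to $-1$. Hence, $\ell$ eigenvalues of
$J_\varepsilon$ tend to $-1$ as $\varepsilon\to0$. Furthermore, dividing the first
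$m$ rows of $J_\varepsilon-\varepsilon\mu$ by $\varepsilon$, we see that
\begin{align*}
\varepsilon^{-m}\det(J_\varepsilon-\varepsilon\mu)\longrightarrow
(-1)^\ell\det(DF-\mu),
\end{align*}
locally uniformly in $\mu\in\CC$. Both limits are uniform on the compact set $M$.
On $M$, the $m-d$ non-zero eigenvalues of $DF$ lie in a fixed compact subset of the
open left half-plane. By Rouch\'e's theorem, if $\varepsilon$ is small enough, then
$J_\varepsilon$ has $m-d$ further eigenvalues, of size comparable to $\varepsilon$,
with negative real part. This gives $m+\ell+(m-d)$ such eigenvalues in total.
\end{proof}

\begin{theorem}\label{main2}
Let $\sigma$ be a smooth rectifier and let $m\geq2$. There is a network with $3m$
neurons and activation $\sigma$ that has a continuous attractor diffeomorphic to
the sphere of dimension $m-1$. In particular, six neurons suffice for a ring
attractor, and $6d$ neurons suffice for a torus of dimension $d$.
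\end{theorem}

\begin{proof}
Put $\psi(x):=\sigma(x)+\sigma(-x)=2\sigma(x)-x$. This function is even, and
$\psi'=2\sigma'-1$ is positive on $(0,\infty)$. Choose $c$ with
\begin{align*}
m\psi(0)<c<(m-1)\psi(0)+\psi(1)
\end{align*}
and put $\varphi(u):=\sum_j\psi(u_j)-c$. Then $\varphi$ is negative at the origin,
it is positive outside of the cube $(-1,1)^m$, and its radial derivative is
positive away from the origin. Therefore, $M:=\varphi^{-1}(0)$ is a smooth sphere
on which $\nabla\varphi$ does not vanish.

Define
\begin{align*}
F_i(u):=\sigma(u_i)-\sigma\big(u_i+\varphi(u)\big)+\tfrac12\varphi(u)
\qquad(i=1,\ldots,m).
\end{align*}
Since $u$ and $\varphi(u)$ are affine functions of $s(u)$, the field $F$ is
computable with the $m$ hidden neurons $h_i=u_i+\varphi(u)$. It vanishes on $M$
and, at a point of $M$,
\begin{align*}
\frac{\partial F_i}{\partial u_j}
=-\Big(\sigma'(u_i)-\frac12\Big)\frac{\partial\varphi}{\partial u_j}
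=-\frac12\frac{\partial\varphi}{\partial u_i}\frac{\partial\varphi}{\partial u_j}.
\end{align*}
This matrix has the negative eigenvalue $-\frac12|\nabla\varphi|^2$. Hence, $M$ is
a continuous attractor of $F$, and Lemma \ref{realize} applies. For the torus, take
$d$ uncoupled copies of the network with $m=2$.
\end{proof}

The softplus function has an additional property: it computes the logarithm of a
sum of exponentials. Differences of such logarithms, and their relation to
subtraction-free rational functions, were used for approximation by Calafiore,
Gaubert, and Possieri \cite{CGP}. We use them to reproduce an algebraic set
exactly.

\begin{lemma}\label{lse}
Let $\sigma(x)=\log(1+e^x)$, and let $P_1,Q_1,\ldots,P_m,Q_m$ be non-zero
polynomials in $m$ variables with non-negative coefficients. Then the vector field
\begin{align*}
F_i(u):=\log P_i(e^u)-\log Q_i(e^u)\qquad(i=1,\ldots,m)
\end{align*}
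is computable with finitely many hidden neurons.
\end{lemma}

\begin{proof}
Let $P$ be one of the polynomials and write $P(e^u)=\sum_{l=1}^re^{a_l(u)}$, where
the $a_l$ are affine. Put $S_1:=a_1$ and, for $l=2,\ldots,r$,
\begin{align*}
h_l:=a_l-S_{l-1},\qquad S_l:=S_{l-1}+\sigma(h_l).
\end{align*}
Then $e^{S_l}=e^{S_{l-1}}+e^{a_l}$, and so $S_r=\log P(e^u)$. Each $h_l$ is an
affine function of $u$ and the earlier $\sigma(h_{l'})$, and $S_r$ is an affine
function of $u$ and the $\sigma(h_l)$. We do this for each of the $2m$ polynomials.
\end{proof}

\begin{theorem}\label{main3}
Every closed manifold of positive dimension is diffeomorphic to a continuous
attractor of a finite network with activation $\log(1+e^x)$.
\end{theorem}

\begin{proof}
The Nash-Tognoli theorem (see \cite{BCR}, Chapter 14) states that every closed
manifold is diffeomorphic to a non-singular real algebraic subset $Z$ of some
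$\RR^m$. After a translation, we may assume that $Z\subset(0,\infty)^m$. Let
$d:=\dim Z$ and let $f_1,\ldots,f_r$ generate the ideal of $Z$. Their gradients
span a space of dimension $m-d$ at each point of $Z$. The polynomial vector field
\begin{align*}
G:=-\sum_lf_l\nabla f_l
\end{align*}
vanishes on $Z$. There, its Jacobian $DG=-\sum_l\nabla f_l(\nabla f_l)^{T}$ is
symmetric and negative semidefinite of rank $m-d$.

Write $G_i=P_i-Q_i$, where $P_i$ and $Q_i$ are non-zero polynomials with
non-negative coefficients, and let $F$ be as in Lemma \ref{lse}. Then $F$ vanishes
on $M:=\log Z$. If $u\in M$ and $y:=e^u$, then $P_i(y)=Q_i(y)$, and so
\begin{align*}
DF(u)=D_1\,DG(y)\,D_2,\qquad D_1:=\diag\big(P_i(y)^{-1}\big),\quad D_2:=\diag(y_i).
\end{align*}
This matrix is similar to $(D_1D_2)^{1/2}\,DG(y)\,(D_1D_2)^{1/2}$, which has $m-d$
negative eigenvalues. Hence, $M$ is a continuous attractor of $F$, and the theorem
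follows from Lemmas \ref{lse} and \ref{realize}.
\end{proof}

\begin{remark}
Softplus is built from $\exp$ and $\log$. Therefore, Theorem \ref{main2} shows that
the logarithm cannot be added to the list of gates in Theorem \ref{gatedfinite}.
\end{remark}

\section{A brief note on transistor circuits}

Consider a circuit made of linear resistors, independent sources, exponential
diodes, and Ebers-Moll transistors. Following Sandberg and Willson \cite{SW}, its
operating points are described by an equation
\begin{align}\label{circuit}
A\,f(x)+Bx=c,\qquad f_j(x):=m_j(e^{n_jx_j}-1),
\end{align}
where $x\in\RR^n$ is the vector of junction voltages, $A$ and $B$ are real square
matrices, and the $m_j$ and $n_j$ are non-zero real numbers. Lagarias and
Trajkovi\'c \cite{LT} used Khovanskii's theory to bound the number of
{\bf isolated} operating points. Under a mild hypothesis, there are no others.

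\begin{proposition}
If $A$ or $B$ is invertible, then (\ref{circuit}) has finitely many solutions.
\end{proposition}

\begin{proof}
By Lemma \ref{curve} and Theorem \ref{khovanskii}, it suffices to exclude a
non-constant analytic arc of solutions. Along such an arc, put $u_j:=n_jx_j$ and
let $\Lambda$ be the $\QQ$-span of the $u_j$ in $\cO/\CC$. The field $\CC(u,e^u)$
is equal to $\CC(u)$ if $A$ is invertible, and to $\CC(e^u)$ if $B$ is invertible.
In both cases, its transcendence degree is at most $\dim_\QQ\Lambda$, which
contradicts Theorem \ref{ax}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax}
J.~Ax.
\newblock On Schanuel's conjectures.
\newblock {\em Ann. of Math. (2)}, 93:252--268, 1971.

\bibitem{BKW}
M.~Bays, J.~Kirby, and A.~J. Wilkie.
\newblock A Schanuel property for exponentially transcendental powers.
\newblock {\em Bull. Lond. Math. Soc.}, 42:917--922, 2010.

\bibitem{BBS}
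R.~Ben-Yishai, R.~Lev Bar-Or, and H.~Sompolinsky.
\newblock Theory of orientation tuning in visual cortex.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 92:3844--3848, 1995.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\newblock {\em Real algebraic geometry}.
\newblock Springer-Verlag, Berlin, 1998.

\bibitem{CGP}
G.~C. Calafiore, S.~Gaubert, and C.~Possieri.
\newblock A universal approximation result for difference of log-sum-exp neural
networks.
\newblock {\em IEEE Trans. Neural Netw. Learn. Syst.}, 31:5603--5612, 2020.

\bibitem{CG}
M.~A. Cohen and S.~Grossberg.
\newblock Absolute stability of global pattern formation and parallel memory
storage by competitive neural networks.
\newblock {\em IEEE Trans. Systems Man Cybernet.}, 13:815--826, 1983.

\bibitem{FT}
M.~Forti and A.~Tesi.
\newblock Absolute stability of analytic neural networks: an approach based on
finite trajectory length.
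\newblock {\em IEEE Trans. Circuits Syst. I}, 51:2460--2469, 2004.

\bibitem{GV}
A.~Gabrielov and N.~Vorobjov.
\newblock Complexity of computations with Pfaffian and Noetherian functions.
\newblock In {\em Normal forms, bifurcations and finiteness problems in
differential equations}, pages 211--250. Kluwer, Dordrecht, 2004.

\bibitem{Hirsch}
M.~W. Hirsch.
\newblock Convergent activation dynamics in continuous time networks.
\newblock {\em Neural Networks}, 2:331--349, 1989.

\bibitem{HPS}
M.~W. Hirsch, C.~C. Pugh, and M.~Shub.
\newblock {\em Invariant manifolds}, volume 583 of {\em Lecture Notes in
Mathematics}.
\newblock Springer-Verlag, Berlin, 1977.

\bibitem{Hopfield}
J.~J. Hopfield.
\newblock Neurons with graded response have collective computational properties
like those of two-state neurons.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 81:3088--3092, 1984.

\bibitem{KF}
M.~Khona and I.~R. Fiete.
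\newblock Attractor and integrator networks in the brain.
\newblock {\em Nat. Rev. Neurosci.}, 23:744--766, 2022.

\bibitem{Kho}
A.~G. Khovanskii.
\newblock {\em Fewnomials}, volume 88 of {\em Translations of Mathematical
Monographs}.
\newblock Amer. Math. Soc., Providence, RI, 1991.

\bibitem{LT}
J.~C. Lagarias and Lj. Trajkovi\'c.
\newblock Bounds for the number of DC operating points of transistor circuits.
\newblock {\em IEEE Trans. Circuits Syst. I}, 46:1216--1221, 1999.

\bibitem{Loj}
S.~{\L}ojasiewicz.
\newblock {\em Ensembles semi-analytiques}.
\newblock Lecture notes, IH\'ES, 1965.

\bibitem{NHJRH}
M.~Noorman, B.~K. Hulse, V.~Jayaraman, S.~Romani, and A.~M. Hermundstad.
\newblock Maintaining and updating accurate internal representations of continuous
variables with a handful of neurons.
\newblock {\em Nat. Neurosci.}, 27:2207--2217, 2024.

\bibitem{Ros}
M.~Rosenlicht.
\newblock On Liouville's theory of elementary functions.
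\newblock {\em Pacific J. Math.}, 65:485--492, 1976.

\bibitem{SMSP}
\'A.~S\'agodi, G.~Mart\'in-S\'anchez, P.~Sok\'o{\l}, and I.~M. Park.
\newblock Back to the continuous attractor.
\newblock In {\em Advances in Neural Information Processing Systems 37}, 2024.

\bibitem{SW}
I.~W. Sandberg and A.~N. Willson, Jr.
\newblock Some theorems on properties of DC equations of nonlinear networks.
\newblock {\em Bell System Tech. J.}, 48:1--34, 1969.

\bibitem{Seung}
H.~S. Seung.
\newblock How the brain keeps the eyes still.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 93:13339--13344, 1996.

\bibitem{SSC}
M.~F. Singer, B.~D. Saunders, and B.~F. Caviness.
\newblock An extension of Liouville's theorem on integration in finite terms.
\newblock {\em SIAM J. Comput.}, 14:966--990, 1985.

\bibitem{Wilkie}
A.~J. Wilkie.
\newblock Model completeness results for expansions of the ordered field of real
numbers by restricted Pfaffian functions and the exponential function.
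\newblock {\em J. Amer. Math. Soc.}, 9:1051--1094, 1996.

\bibitem{Zhang}
K.~Zhang.
\newblock Representation of spatial orientation by the intrinsic dynamics of the
head-direction cell ensemble: a theory.
\newblock {\em J. Neurosci.}, 16:2112--2126, 1996.

\end{thebibliography}

\end{document}
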